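\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\RE{{\sc Random Edge}}
\newcommand\RJ{{\sc Random Jump}}
\newcommand\EE{{\mathbb E}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\conv{\operatorname{conv}}

\title{The \RE\ Rule on Abstract Cubes\\
and on Polytopes without Large Simplex Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case expected number $f(d)$ of steps of the \RE\ pivot rule on an
acyclic unique sink orientation of the $d$-cube is shown to satisfy
\[
  f(d)\ \le\ 16\,d^2\,(5/4)^d ,
\]
where the best previous bound was about $1.80^d$. On every simple $d$-polytope
without simplex faces of dimension above~$\sigma$, the expected number of steps
is at most $16d^2(5/8)^{d/\sigma}$ times the number of vertices. The worst-case
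ratio is exponentially small in $d$ if and only if $\sigma$ is bounded. For
\RJ\ on cubes, the known bound of about $(3/2)^d$ is lowered to $O(1.403^d)$.
\end{abstract}

\section{Introduction}

Under the \RE\ rule, the simplex algorithm performs a directed random walk on
the graph of a polytope: it leaves each non-optimal vertex along one of the
improving edges, all of which are equally likely.

The rule can be slow. Friedmann, Hansen and Zwick~\cite{FHZ} found linear
programs on which it needs superpolynomially many steps. For abstract objective
functions on the $d$-cube, Matou\v{s}ek and Szab\'o~\cite{MS} proved a lower
bound of $2^{\Omega(d^{1/3})}$, and Hansen and Zwick~\cite{HZ} raised it to
$2^{\Omega(\sqrt{d\log d})}$. Upper bounds are scarce, in contrast to the
subexponential ones for {\sc Random Facet} and its relatives~\cite{G,HZ26}.
G\"artner and Kaibel~\cite{GK} showed that \RE\ visits, in expectation, at most
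a fraction $13/\sqrt d$ of the vertices of a simple $d$-polytope, and a fraction
below every inverse polynomial on cubes. They asked for a way to sharpen these
bounds, and suggested products of simplices as a further case. The first
exponential saving is due to Hansen, Paterson and Zwick~\cite{HPZ}, whose bound
for cubes is about $1.80^d$. They also improved the analysis by Mansour and
Singh~\cite{MaS} of the related \RJ\ rule to about $(3/2)^d$. To our knowledge,
neither bound has been lowered since.

Throughout, $P$ is a simple $d$-polytope with vertex set $V$; see
Ziegler~\cite{Z} for background. Its graph carries an \emph{acyclic unique sink
orientation}: there is no directed cycle, and every nonempty face has exactly
one sink. Every linear program with feasible region $P$ and a generic objective
function yields such an orientation. We number the vertices $v_0,v_1,\dots$ so
that all edges point to the smaller index, and we call the vertices of smaller
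index \emph{lower}. Thus $v_0$ is the sink of~$P$.

Let $d_v$ be the out-degree of $v$; a vertex with $d_v=k$ is a
\emph{$k$-vertex}. The expected number of \RE\ steps from $v$ satisfies
$E(v_0)=0$ and
\[
  E(v)\ =\ 1+\frac1{d_v}\sum_{v\to w}E(w)\qquad(v\ne v_0).
\]
The out-degrees are recorded by the \emph{$h$-polynomial}
$h(t)=\sum_{v\in V}t^{d_v}$. For $0<t<1$, select each of the $d$ edges at a
vertex $v$ independently with probability $1-t$. The selected edges span a given
face $G\ni v$ with probability $p(G)=(1-t)^{\dim G}\,t^{d-\dim G}$, and $v$ is
the sink of the face they span with probability $t^{d_v}$. As each face has one
sink, we get
\begin{equation}\label{eq:h}
  h(t)\ =\ \sum_{G\ne\emptyset}p(G).
\end{equation}
So $h$ does not depend on the orientation, and it is multiplicative under
products. For the $d$-cube, $h(t)=(1+t)^d$.

Define $f(d)$ as the maximum of $E(v)$ over all such orientations of the
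$d$-cube and all starting vertices. For an integer $\sigma\ge1$, define
$\varphi(d,\sigma)$ as the supremum of $E(v)/|V|$ over all simple $d$-polytopes
with no simplex face of dimension greater than $\sigma$, again over all
orientations and starting vertices. The case $\sigma=1$ is that of polytopes
without triangular $2$-faces, such as cubes, products of polygons with at least
four sides, and associahedra. In Section~\ref{sec:high} we prove
\[
  f(d)\ \le\ 16\,d^2\,(5/4)^d
\]
(Theorem~\ref{thm:main}). The same theorem and the examples of
Section~\ref{sec:low} (Theorem~\ref{thm:low}) give
\[
  (\sigma+1)^{-\lceil (d-2)/\sigma\rceil}\ \le\ \varphi(d,\sigma)\ \le\
  16\,d^2\,(5/8)^{d/\sigma}\qquad(d\ge2).
\]
Hence, for $\sigma=\sigma(d)\le d$, we have $\varphi(d,\sigma)=2^{-\Omega(d)}$
if and only if $\sigma$ is bounded. For \RJ\ we obtain the bound $O(1.403^d)$
(Theorem~\ref{thm:jump}). We do not determine the true growth rate of $f(d)$.

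\section{Lower Bounds}
\label{sec:low}

For $f(d)$ we have nothing to add to the lower bounds quoted above. For
$\varphi(d,\sigma)$, a simple family shows that the dependence on $\sigma$
cannot be removed.

\paragraph{Example.}
Let $d\ge2$ and $r=\lceil(d-2)/\sigma\rceil$. Let $Q$ be a product of $r$
simplices whose dimensions lie between $1$ and $\sigma$ and add up to $d-2$. For
$m\ge4$, put
\[
  C_m=\conv\{(j,j^2): j=0,\dots,m-1\},\qquad P=C_m\times Q.
\]
A product of two polytopes of positive dimension is never a simplex, so $P$ has
no simplex face of dimension above~$\sigma$. It has at most $m(\sigma+1)^r$
vertices.

We minimize the first coordinate on $C_m$ plus a generic linear function on $Q$,
and start at the vertex given by $j=m-2$ and the optimum of~$Q$. The only
improving step is always the one from $j$ to $j-1$, so the walk takes exactly
$m-2$ steps. Letting $m\to\infty$ yields the following.

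\begin{theorem}\label{thm:low}
For $d\ge2$ and $\sigma\ge1$,
\[
  \varphi(d,\sigma)\ \ge\ (\sigma+1)^{-\lceil (d-2)/\sigma\rceil}.
\]
\end{theorem}

The logarithm of the right-hand side is at least $-(d/\sigma+1)\ln(\sigma+1)$,
which is $-o(d)$ along any sequence with $\sigma\to\infty$ and $\sigma\le d$.

\section{Upper Bounds}
\label{sec:high}

Assume that $P$ has no simplex face of dimension greater than $\sigma$, and put
\[
  t\ =\ t_\sigma\ =\ \frac{\sigma}{(\sigma+1)^{1+1/\sigma}}\ ,
  \qquad\text{so that}\qquad t_1=\frac14\ .
\]
Let $N_k(v)$ be the number of $k$-vertices among $v$ and the vertices lower
than~$v$. Our bounds for \RE\ rest on the following inequality.

\begin{theorem}\label{thm:core}
For every vertex $v$,
\[
  E(v)\ \le\ 16\,d^2\sum_{k=0}^d t^k\,N_k(v).
\]
\end{theorem}

Bounding $E(v)$ by a linear combination of the numbers $N_k(v)$ is the technique
that Kaibel, Mechtel, Sharir and Ziegler~\cite{KMSZ} used for $d=3$, and we will
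also use their description of the walk as a flow. The sum in
Theorem~\ref{thm:core} is at most $h(t)$, which leads to our main result.

\begin{theorem}\label{thm:main}
Let $P$ be a simple $d$-polytope with no simplex face of dimension greater
than~$\sigma$. For every acyclic unique sink orientation of $P$ and every
vertex~$v$,
\[
  E(v)\ \le\ 16\,d^2\,h(t_\sigma)\ \le\ 16\,d^2\,(5/8)^{d/\sigma}\,|V|.
\]
In particular, $f(d)\le16\,d^2\,(5/4)^d$.
\end{theorem}

For a product of $r$ simplices of dimension $\sigma$, which has $(\sigma+1)^r$
vertices, the first bound reads $16d^2(1+t+\dots+t^\sigma)^r$. The base is less
than $1.54$ for $\sigma=2$, and it is $O(\sigma/\log\sigma)$ for large~$\sigma$.

To prove Theorem~\ref{thm:core}, we cut the vertex order into intervals and
estimate the entropy of the flow through an interval in two ways.
Section~\ref{sec:entropy} provides the estimate from below, and
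Section~\ref{sec:intervals} compares it with one from above. The second
inequality of Theorem~\ref{thm:main}, which is not needed for cubes, is proved
in Section~\ref{sec:count}.

\subsection{An Entropy Inequality}
\label{sec:entropy}

A \emph{block} of $P$ is an inclusion-maximal face among those that are
simplices of positive dimension. The blocks of a cube are its edges. A facet $F$
\emph{splits} a face if that face has vertices both in $F$ and outside~$F$.

\begin{lemma}\label{lem:blocks}
The blocks split by a facet $F$ are pairwise disjoint, and every edge of $P$
lies in exactly one block.
\end{lemma}

\begin{proof}
Let $u\notin F$ be a vertex whose neighbors in $F$ are $w_1,\dots,w_i$, with
$i\ge1$. As $P$ is simple, the edges $uw_1,\dots,uw_i$ span an $i$-face. Its
points have the form $u+\sum_j\lambda_j(w_j-u)$ with $\lambda_j\ge0$, and the
inequality that defines $F$ says that $\sum_j\lambda_j\le1$. So this face is the
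simplex $\Delta_u=\conv\{u,w_1,\dots,w_i\}$.

Now let $\Delta$ be any simplex face split by $F$. Since $P$ is simple,
$F\cap\Delta$ is a facet of $\Delta$. Hence exactly one vertex $u$ of $\Delta$
lies outside $F$, and $\Delta\subseteq\Delta_u$. The blocks split by $F$ are
therefore exactly the simplices $\Delta_u$. They are pairwise disjoint, because
a vertex in $F$ has only one neighbor outside~$F$. Finally, every edge is split
by some facet, which then splits all blocks containing that edge.
\end{proof}

For $a,b\ge0$ define
\[
  \eta(a,b)\ =\ a\ln\frac{a+b}{a}+b\ln\frac{a+b}{b}\ ,
\]
with $\eta(a,0)=\eta(0,b)=0$. This function is nonnegative, concave and
positively homogeneous. Consequently,
\begin{equation}\label{eq:super}
  \sum_j\eta(a_j,b_j)\ \le\ \eta(a,b)
  \qquad\text{whenever}\quad\sum_ja_j\le a\quad\text{and}\quad\sum_jb_j\le b.
\end{equation}
Given positive masses $\mu(u)$ on a set $U\subseteq V$, write
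\[
  \mu(U)=\sum_{u\in U}\mu(u),\qquad
  H(U)=\sum_{u\in U}\mu(u)\ln\frac{\mu(U)}{\mu(u)}\ .
\]
For a partition $U=U_1\cup U_2$ we have the chain rule
\begin{equation}\label{eq:chain}
  H(U)\ =\ H(U_1)+H(U_2)+\eta\big(\mu(U_1),\mu(U_2)\big).
\end{equation}

For cubes, the next lemma is Han's inequality~\cite{Han}, the entropy form of
the edge-isoperimetric inequality (see~\cite[Chap.~4]{BLM}).

\begin{lemma}\label{lem:han}
$H(U)\ge\sum_\Delta H(U\cap\Delta)$, where the sum is over all blocks of $P$.
\end{lemma}

\begin{proof}
We use induction on $|U|$; for $|U|\le1$ both sides vanish. Otherwise, choose a
facet $F$ such that $U_1=U\cap F$ and $U_2=U\setminus F$ are both nonempty.
Apply \eqref{eq:chain} to $U$ and to each $U\cap\Delta$. By induction, it
remains to show that
\[
  \sum_\Delta\eta\big(\mu(U_1\cap\Delta),\mu(U_2\cap\Delta)\big)
  \ \le\ \eta\big(\mu(U_1),\mu(U_2)\big).
\]
Only the blocks split by $F$ contribute to the left-hand side. These are
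disjoint by Lemma~\ref{lem:blocks}, so \eqref{eq:super} applies.
\end{proof}

We now linearize this inequality. Put
\[
  c\ =\ \eta(1/\sigma,1)\ =\ \frac{\ln(\sigma+1)}{\sigma}+\lambda,
  \qquad\text{where}\quad\lambda=\ln\Big(1+\frac1\sigma\Big).
\]
Then $t=e^{-c}$ and $0<\lambda\le c$. Moreover,
$c\le\eta(1,1)=\ln4\le\eta(1,\sigma)=\sigma c$, and thus
\begin{equation}\label{eq:t}
  t^\sigma\ \le\ \tfrac14\ \le\ t.
\end{equation}

\begin{lemma}\label{lem:edges}
With the sum taken over all directed edges that have both ends in $U$,
\[
  H(U)\ \ge\ \sum_{u\to w}\mu(u)\Big(c+\lambda\ln\frac{\mu(w)}{\mu(u)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be a block, and list $U\cap\Delta$ from highest to lowest as
$u_1,\dots,u_m$. Then $m\le\sigma+1$, and $u_i\to u_j$ is an edge for all $i<j$.
By \eqref{eq:chain} and \eqref{eq:super},
\[
  H(U\cap\Delta)\ =\ \sum_i\eta\Big(\mu(u_i),\sum_{j>i}\mu(u_j)\Big)
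  \ \ge\ \sum_{i<j}\eta\big(\mu(u_i)/\sigma,\ \mu(u_j)\big).
\]
Lemmas~\ref{lem:blocks} and~\ref{lem:han} therefore give
$H(U)\ge\sum_{u\to w}\eta(\mu(u)/\sigma,\mu(w))$.

The function $\psi(y)=\eta(1/\sigma,e^y)$ has the increasing derivative
$e^y\ln(1+e^{-y}/\sigma)$. So it lies above its tangent $c+\lambda y$ at $y=0$.
Since $\eta(a/\sigma,b)=a\,\psi(\ln(b/a))$, the claim follows.
\end{proof}

\subsection{The Walk in an Interval}
\label{sec:intervals}

An \emph{interval} is a set $I=\{v_i,v_{i+1},\dots,v_j\}$ with $1\le i\le j$.
Its \emph{weight} is $\sum_{u\in I}t^{d_u}$.

\begin{lemma}\label{lem:interval}
Started anywhere in an interval $I$ of weight at most $t$, \RE\ leaves $I$
after at most $2d^2$ steps in expectation.
\end{lemma}

\begin{proof}
Fix a starting vertex $u_0\in I$, and let $U$ be the set of vertices of $I$ that
are visited with positive probability. All edges leaving a vertex $u\in U$ are
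traversed with the same probability, which we take as $\mu(u)$. The expected
number of steps until $I$ is left is
\[
  T\ =\ \sum_{u\in U}d_u\,\mu(u)\ \le\ d\,M,\qquad\text{where}\quad M=\mu(U).
\]
We will show that $M\le2d$.

An edge $u\to w$ with $u\in U$ is \emph{inner} if $w\in I$, in which case
$w\in U$. Otherwise it is an \emph{exit} edge. The walk traverses exactly one
exit edge, so
\begin{equation}\label{eq:flow}
  \sum_{u\to w\ \text{exit}}\mu(u)=1,\qquad
  \sum_{u\to w\ \text{inner}}\mu(u)=T-1.
\end{equation}

\paragraph{The estimate from below.}
Let $L$ be the last vertex of the walk in $I$. Along the inner edges of the
walk, the terms $\ln(\mu(w)/\mu(u))$ add up to $\ln\mu(L)-\ln\mu(u_0)$. This is
at least $\ln\mu(L)$, because $\mu(u_0)\le1$. Taking expectations, we get
\[
  \sum_{u\to w\ \text{inner}}\mu(u)\ln\frac{\mu(w)}{\mu(u)}
  \ \ge\ \sum_{u\to w\ \text{exit}}\mu(u)\ln\mu(u)
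  \ \ge\ -\ln(d\,|I|).
\]
The last step holds since a probability distribution on at most $d|I|$ exit
edges has entropy at most $\ln(d|I|)$. Now Lemma~\ref{lem:edges},
\eqref{eq:flow} and $\lambda\le c$ yield
\begin{equation}\label{eq:below}
  H(U)\ \ge\ c\,\big(T-1-\ln(d\,|I|)\big).
\end{equation}

\paragraph{The estimate from above.}
By the concavity of the logarithm and the assumption on the weight,
\begin{equation}\label{eq:above}
  H(U)\ =\ cT+\sum_{u\in U}\mu(u)\ln\frac{M\,t^{d_u}}{\mu(u)}
  \ \le\ cT+M\ln\sum_{u\in U}t^{d_u}\ \le\ c\,(T-M).
\end{equation}

When \eqref{eq:below} and \eqref{eq:above} are compared, $T$ cancels, and we are
left with $M\le1+\ln(d|I|)$. Each vertex has weight at least $t^d$, so
$|I|\le t^{1-d}\le4^{d-1}$ by~\eqref{eq:t}. Hence
$M\le1+\ln d+(d-1)\ln4\le2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $v=v_j$, and let $W$ be the total weight of $v_1,\dots,v_j$. The sum in the
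theorem equals $W+1$. Each of these $j$ vertices has weight at most $t$, so we
can cut $v_j,\dots,v_1$ greedily into intervals of weight at most~$t$. Any two
consecutive intervals together weigh more than $t$. Hence there are at most
$2W/t+1\le8(W+1)$ intervals. The walk never returns to an interval that it has
left, and by Lemma~\ref{lem:interval} each interval accounts for at most $2d^2$
steps in expectation.
\end{proof}

\subsection{From the $h$-Polynomial to the Number of Vertices}
\label{sec:count}

To complete the proof of Theorem~\ref{thm:main}, we show that
$h(t)\le(5/8)^{d/\sigma}|V|$. We identify faces with their vertex sets, and for
a face $G$ and a vertex $v\in G$ we put
\[
  m(v,G)\ =\ \prod_{\Delta\ni v}|G\cap\Delta|,
\]
where $\Delta$ runs through the blocks that contain $v$. Lemma~\ref{lem:han},
applied to $U=G$ with $\mu\equiv1$, says that
$|G|\ln|G|\ge\sum_{v\in G}\ln m(v,G)$. (For $\sigma=1$ this is the bound
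$|G|\ge2^{\dim G}$ of Blind and Blind~\cite{BB}.) By the inequality of the
arithmetic and geometric means, $\sum_{v\in G}1/m(v,G)\ge1$. Thus \eqref{eq:h}
gives
\begin{equation}\label{eq:hm}
  h(t)\ \le\ \sum_{v\in V}\ \sum_{G\ni v}\frac{p(G)}{m(v,G)}\ .
\end{equation}

The inner sum is the expectation of $1/m(v,G)$ for the random face $G$ at $v$
described in the introduction. By Lemma~\ref{lem:blocks}, the blocks at $v$
partition the $d$ edges at $v$. A block $\Delta$ of dimension $i\le\sigma$
contains $i$ of these edges, and $|G\cap\Delta|-1$ is the number $B$ of selected
ones among them. These numbers are independent for different blocks, and
\[
  \EE\,\frac1{B+1}\ =\ \int_0^1\big(t+(1-t)y\big)^i\,dy
  \ \le\ \Big(\int_0^1\big(t+(1-t)y\big)^\sigma dy\Big)^{i/\sigma}
  \ \le\ \Big(\frac{1+t^\sigma}2\Big)^{i/\sigma}.
\]
Here we used H\"older's inequality and then the convexity of the integrand. By
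\eqref{eq:t}, the last term is at most $(5/8)^{i/\sigma}$. So each inner sum in
\eqref{eq:hm} is at most $(5/8)^{d/\sigma}$, as required. \qed

\subsection{The \RJ\ Rule}

Now let $P$ be the $d$-cube, with the subsets of $\{1,\dots,d\}$ as its
vertices. Let $s(v)$ be the set of directions of the edges that leave $v$, and
let $\oplus$ denote symmetric difference. \RJ\ moves from $v$ to $v\oplus S$,
where $S$ is a uniformly random subset of $s(v)$. We count steps with
$S=\emptyset$ as well, so our bound also covers the variant that excludes them.

\begin{theorem}\label{thm:jump}
Let $\tau=3^{3/4}/2^{5/2}=0.40296\ldots$. On every acyclic unique sink
orientation of the $d$-cube, \RJ\ reaches the sink after at most
$10\,(d+4)\,(1+\tau)^d$ steps in expectation.
\end{theorem}

We use the following property of unique sink orientations, due to Szab\'o and
Welzl~\cite{SW}:
\begin{equation}\label{eq:sw}
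  (x\oplus x')\cap\big(s(x)\oplus s(x')\big)\ \ne\ \emptyset
  \qquad\text{for all vertices } x\ne x'.
\end{equation}
It implies that on a face with direction set $D$, the map $x\mapsto s(x)\cap D$
is a bijection onto the subsets of $D$. In particular, $v$ is the only source of
the face spanned by its outgoing edges. By acyclicity, a jump thus never leads
to a higher vertex.

Let $X_0,X_1,\dots$ be the sequence of vertices visited, which becomes constant
at the sink, and let $k_i$ be the out-degree of $X_i$. We write $\Ent$ for
Shannon entropy with natural logarithms, and put
$\kappa=\ln(1/\tau)=\frac52\ln2-\frac34\ln3>\ln2$.

\begin{lemma}\label{lem:two}
If $X_0$ is a fixed vertex, then
$\Ent(X_2)\ge(\kappa-\ln2)\,k_0+(\ln2)\,\EE k_1$.
\end{lemma}

\begin{proof}
Let $D=s(X_0)$. The vertex $X_1$ is uniformly distributed on the face $G$
spanned by $D$ at $X_0$, and
\begin{align*}
  \Ent(X_2)\ &=\ \Ent(X_1)+\Ent(X_2\mid X_1)-\Ent(X_1\mid X_2)\\
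  &=\ (k_0+\EE k_1)\ln2-\Ent(X_1\mid X_2).
\end{align*}
Fix a vertex $y$, and consider those $x\in G$ from which a jump can reach $y$,
that is, those with $x\oplus y\subseteq s(x)$. For each of them, the sets
\[
  A(x,y)=(x\oplus y)\cap D,\qquad B(x)=D\setminus s(x)
\]
are disjoint. If $x\ne x'$ are two such vertices, then \eqref{eq:sw} provides a
direction $i\in D$ in which they differ and for which, say,
$i\in s(x)\setminus s(x')$. Then $x'$ agrees with $y$ in direction $i$, while
$x$ does not. Hence $i\in A(x,y)\cap B(x')$.

As in Tuza's inequality for set pairs~\cite{T}, take a random subset of $D$ that
includes each element independently with probability $1/3$. The events that it
contains $A(x,y)$ and avoids $B(x)$ are disjoint for different $x$. Therefore
\[
  \sum_x\ (1/3)^{|A(x,y)|}\,(2/3)^{|B(x)|}\ \le\ 1,
\]
and Gibbs' inequality gives
\[
  \Ent(X_1\mid X_2)\ \le\ (\ln3)\,\EE|A(X_1,X_2)|+(\ln\tfrac32)\,\EE|B(X_1)|.
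\]
By the bijection above, $s(X_1)\cap D$ is a uniformly random subset of $D$. So
the two expectations are $k_0/4$ and $k_0/2$. The claim follows, since
$\frac14\ln3+\frac12\ln\frac32=2\ln2-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $I$ be an interval with $\sum_{u\in I}\tau^{d_u}\le\tau$, let $X_0\in I$,
and let $R$ be the first index with $X_R\notin I$. The expectation of $R$ is
finite, because a step in $I$ is idle with probability at most $1/2$. Define
\[
  \ell(u)\ =\
  \begin{cases}
    \kappa\,d_u-\ln2&\text{for }u\in I,\\
    (d+3)\ln2&\text{for }u\notin I.
  \end{cases}
\]
Then $\sum_ue^{-\ell(u)}\le2\tau+\frac18<1$, so $\Ent(X)\le\EE\,\ell(X)$ for
every random vertex~$X$. We combine this with Lemma~\ref{lem:two}, applied to
$X_i,X_{i+1},X_{i+2}$ conditionally on $X_i=u$. Weighting by the probability of
$X_i=u$ and summing over $u\in I$ and $i\ge0$, we obtain
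\[
  \EE\sum_{i=0}^{R-1}\big((\kappa-\ln2)\,k_i+(\ln2)\,k_{i+1}\big)
  \ \le\ \EE\sum_{i=0}^{R-1}\ell(X_{i+2}).
\]
The sum on the left is at least $\kappa\sum_{i=2}^{R-1}k_i$. The sum on the
right is at most
\[
  \kappa\sum_{i=2}^{R-1}k_i\ -\ (R-2)\ln2\ +\ 2(d+3)\ln2.
\]
Hence $\EE R\le2d+8$.

As in the proof of Theorem~\ref{thm:core}, the non-sink vertices can be cut into
at most $2(h(\tau)-1)/\tau+1\le5\,h(\tau)$ intervals of this kind, none of which
is entered twice. Since $h(\tau)=(1+\tau)^d$, the theorem follows.
\end{proof}

\section{Discussion}

We do not know whether $5/4$ is the right base for $f(d)$. The two ingredients
of the proof are sharp when taken separately. The cube has exactly $\binom dk$
vertices of out-degree $k$, and Lemma~\ref{lem:edges} holds with equality for
constant masses on a subcube. The sum $\sum_k\binom dk4^{-k}$ is dominated by
$k\approx d/5$. This suggests that a matching example would have to keep the
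out-degree close to $d/5$, while the flow passes through a long sequence of sets
that resemble subcubes of dimension $2d/5$.

The proof of Theorem~\ref{thm:core} uses only that the orientation is acyclic
and has a single global sink. The uniqueness of the sinks of the other faces
enters through~\eqref{eq:h} alone. Condition~\eqref{eq:sw}, which we used for
\RJ, is thus a natural place to look for an improvement. So is the geometry of
linear objective functions, which we have not used at all.

For $\varphi(d,\sigma)$, the exponents in Theorems~\ref{thm:low}
and~\ref{thm:main} differ by a factor of order $\log(\sigma+1)$, and for
$\sigma=1$ they place the base between $1/2$ and $5/8$. If $P$ has simplex faces
of dimension proportional to $d$, our bounds give nothing new. In particular,
they leave open whether \RE\ beats the Upper Bound Theorem by an exponential
factor on all $d$-polytopes with $2d$ facets.

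\end{document}
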